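\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\Y}{\mathcal Y}
\newcommand{\pcal}{\mathcal P}
\newcommand{\dk}{\mathrm d_{\rm Kob}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\ssm}{\smallsetminus}

\title{ARTIN ANALYTIC STACKS AND HYPERBOLICITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Brody's theorem for analytic stacks with a compact good moduli space $q:\Y\to Q$. The stabilizers may have positive dimension and the stack need not be separated. The Kobayashi pseudodistance of $\Y$ descends to $Q$, and we show that it is a distance there if and only if $q$ contracts every entire curve of $\Y$. For finite stabilizers we recover the theorem of Borghesi and Tomassini. The main step is a lifting theorem: a holomorphic map from a disc or from $\C$ to $Q$ lifts to $\Y$ as soon as it is locally a limit of maps that lift. We deduce that hyperbolicity is open in proper families. We also show that a compact hyperbolic Deligne--Mumford stack has finitely many automorphisms up to isomorphism, whether or not its coarse moduli space is hyperbolic.
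\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brody's theorem says that the Kobayashi pseudodistance of a compact complex space is a distance exactly when the space contains no entire curve \cite{Br,Ko}. Campana and Winkelmann proved a version for orbifold pairs, in which discs must meet given divisors with prescribed multiplicities \cite{CW}. Borghesi and Tomassini defined Brody and Kobayashi hyperbolicity for analytic stacks, and proved that the two notions agree for compact Deligne--Mumford stacks \cite[Theorems 7.1 and 8.1]{BT}.

Many compact moduli problems are not of Deligne--Mumford type. A quotient stack $[X^{ss}/G]$ of geometric invariant theory, or a stack of semistable sheaves, usually has stabilizers of positive dimension and points that are not closed. In place of a coarse moduli space it has a \emph{good moduli space} $q:\Y\to Q$ in the sense of Alper \cite{Al}. Our purpose is to prove Brody's theorem for these stacks. We know of no earlier result in this generality.

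The fibres of $q$ are connected by entire curves, so the Kobayashi pseudodistance $\dk$ vanishes along them (Lemma \ref{descent}). The question is whether it vanishes anywhere else. The main result, Theorem \ref{main}, answers it as follows. \emph{If $Q$ is compact, then $\dk$ induces a distance on $Q$ if and only if $q\circ F$ is constant for every $F:\C\to\Y$. In that case there is a constant $c(\Y)<+\infty$ such that, for every complex space $U$ and all $\alpha,\beta\in\Y(U)$ joined by a chain of discs,}
$$
\sup_{u\in U}\delta\bigl(q\alpha(u),q\beta(u)\bigr)\le c(\Y)\,\dk(\alpha,\beta),
$$
where $\delta$ is a fixed Hermitian distance on $Q$. The hypothesis is weaker than the hyperbolicity of $Q$, which may well be $\mathbb P^1$.

The definitions of \cite{BT} ask that $\dk$ separate all non-isomorphic objects. In Theorem \ref{strict} we show that the Brody and Kobayashi conditions of \cite{BT} remain equivalent on our larger class of stacks, and that they amount to the condition above together with finiteness of the stabilizers. This contains the main theorem of \cite{BT}, of which we give an independent proof. It also explains why one has to work modulo the fibres of $q$ once a stabilizer is infinite. Applied to the Campana stacks of Bartsch and Javanpeykar \cite{BJ}, Theorem \ref{main} gives the theorem of \cite{CW} for boundaries with Cartier components. That case of the orbifold theorem and the Deligne--Mumford theorem thus become instances of one statement.

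As in \cite{BT}, reparametrization produces an entire curve in $Q$ as a limit of discs coming from $\Y$, and the work lies in lifting it. For Deligne--Mumford stacks this is done in \cite{BT} with covering spaces, and for orbifold pairs the corresponding step in \cite{CW} is Rouch\'e's theorem. Neither tool applies to a general reductive group. The lifts of a convergent sequence of discs can be unbounded, and two lifts of the same disc need not be isomorphic at any point.

Section \ref{sec:lift} deals with both difficulties. We normalize each lift by a holomorphic gauge transformation that makes its boundary values almost minimal in their orbits. The maximum principle then bounds the lifts. It also forces their limit to have closed orbits away from a discrete set, and lifts with this property can be glued. The outcome is Theorem \ref{lifting}, which needs no compactness.

The normalization combines the Kempf--Ness theorem \cite{KN} with the classical factorization of matrix loops \cite{WM,PS}. It has precedents. For matrices under conjugation, bounds of this type are the subject of the spectral commutant lifting theorem of Bercovici, Foias and Tannenbaum \cite{BFT}. Gauge transformations with prescribed boundary values go back to Donaldson \cite{Do}, and Kim uses them to lift discs from quotients by free actions \cite{Ki}. Holomorphic lifts over the invariants of a finite group are studied in \cite{KLMR}. For reductive groups, \cite{LMR} gives local lifts after a ramified change of parameter, a change that we cannot allow here.

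Section \ref{sec:appl} contains examples and applications. Borghesi and Tomassini expected the hyperbolicity of a stack to restrict its symmetries, and proved finiteness of the automorphisms under the stronger assumption that the coarse space is hyperbolic \cite[Theorem 9.2]{BT}. Theorem \ref{auto} removes that assumption. For smooth orbifold pairs the analogous finiteness is due to Weibel \cite{We}.

\section{Preliminaries}

\subsection{Notation and definitions}\label{notation}
\begin{itemize}
\item Complex spaces are reduced, Hausdorff and second countable. Stacks are taken over the site of complex spaces with the usual topology. We identify objects of $\Y(U)$ with morphisms $U\to\Y$. A \emph{point} is an object $y\in\Y(\pt)$, and $\Aut(y)$ is its \emph{stabilizer}.
\item $\D_R=\{|z|<R\}$ for $0<R\le\infty$, and $\D=\D_1$. The distance of the metric $|dz|/(1-|z|^2)$ on $\D$ is $\varrho$. Distances and pseudodistances may take the value $+\infty$.
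\item A reductive group is a complex linear algebraic reductive group, possibly disconnected.
\item An object of $[Z/G](U)$ is a holomorphic principal $G$-bundle over $U$ with an equivariant holomorphic map to $Z$. When the bundle is trivialized, this is a holomorphic map $F:U\to Z$. An isomorphism $F_1\to F_2$ is then a holomorphic map $g:U\to G$ with $gF_1=F_2$.
\end{itemize}
We use the Oka--Grauert principle in the following form.
\begin{itemize}
\item[(O)] A holomorphic fibre bundle over a simply connected domain of $\C$, whose fibre is the underlying manifold of a complex Lie group, has a holomorphic section.
\end{itemize}
Indeed, a connected component of the total space is a bundle with connected homogeneous fibre over a contractible Stein base, so \cite[Theorem 5.4.4]{Fo} applies. In particular, a morphism from a disc to $[Z/G]$ is given by a holomorphic map to $Z$.

\subsection{Invariant theory}\label{git}
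Let $G$ be reductive, $K\subset G$ a maximal compact subgroup with Lie algebra $\mathfrak k$, and $V$ a finite dimensional rational $G$-module with a $K$-invariant Hermitian norm. Let $\pi=(\pi_1,\dots,\pi_m):V\to\C^m$ be given by homogeneous generators of $\C[V]^G$, of degrees $d_i>0$. We need three standard facts; see \cite{PV} for a general account.
\begin{itemize}
\item[(I1)] The image $\pi(V)$ is Zariski closed. Each nonempty fibre of $\pi$ contains exactly one closed orbit, and its other orbits have larger dimension. For every $v$ there is a one-parameter subgroup $\lambda$ such that $\lim_{t\to0}\lambda(t)v$ exists and has closed orbit \cite{Bi}.
\item[(I2)] If $|gv|\ge|v|$ for all $g\in G$, then $Gv$ is closed \cite{KN}.
\item[(I3)] The variety $\pi(V)$ is a finite disjoint union of Zariski locally closed strata, on each of which the stabilizer of the closed orbit is constant up to conjugacy. If $x$ is in the closure of a stratum with stabilizer $G'$, then the stabilizer of the closed orbit over $x$ contains a conjugate of $G'$ \cite{Lu}.
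\end{itemize}
For $x\in\pi(V)$ set $\mu(x)=\min\{|v|:\pi(v)=x\}$.

\begin{lemma}\label{mu}
We have $\mu(\pi(v))=\inf_{g\in G}|gv|$. If $|v|\le\mu(\pi(v))$, then $Gv$ is closed. The function $\mu$ is continuous.
\end{lemma}

\begin{proof}
Let $C$ be the closed cone of vectors $v$ with $|gv|\ge|v|$ for all $g$. A vector of least norm in $\overline{Gv}$ belongs to $C$. By (I2) it lies on the closed orbit $O$ of the fibre of $v$. Since $O\subset\overline{Gv}$, we get $\inf_g|gv|=\min_{w\in O}|w|$. This number is the same for all $v$ in the fibre, so it equals $\mu(\pi(v))$. Hence $C=\{v:|v|=\mu(\pi(v))\}$, which gives the second assertion, and $\pi(C)=\pi(V)$.

The closed orbit in $\pi^{-1}(0)$ is $\{0\}$, so $\pi$ does not vanish on the unit sphere of $C$. By compactness and homogeneity, $|v|\le{\rm const}\cdot\max_i|\pi_i(v)|^{1/d_i}$ on $C$. Thus $\pi|_C:C\to\pi(V)$ is a proper surjection, and hence a quotient map. As $\mu\circ\pi|_C$ is the norm, $\mu$ is continuous.
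\end{proof}

\subsection{Analytic stacks with a good moduli space}

\begin{defin}\label{gms}
A morphism $q:\Y\to Q$ from an analytic stack to a complex space is a \emph{good moduli space} if every $x\in Q$ is the centre of a \emph{chart}, by which we mean the following data:
\begin{itemize}
\item[1)] $G$, $V$ and $\pi:V\to\C^m$ as in Subsection \ref{git};
\item[2)] an open neighbourhood $W$ of $x$, identified with a closed analytic subset of an open set $\Omega\subset\C^m$ in such a way that $x=0$;
\item[3)] a closed $G$-stable analytic subset $Z\subset\pi^{-1}(\Omega)$ with $\pi(Z)=W$;
\item[4)] an equivalence $q^{-1}(W)\simeq[Z/G]$ under which $q$ is induced by $\pi$.
\end{itemize}
A holomorphic map $f:U\to Q$ is \emph{liftable} if $f=q\circ F$ for some $F:U\to\Y$. We call $F$ a \emph{lift} of $f$.
\end{defin}

By (I1), $Z$ contains the closed orbit over each point of $W$. In particular $0\in Z$.

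\begin{remark}\label{examples}
The following stacks have a compact good moduli space.

1) \emph{The compact Deligne--Mumford stacks of} \cite{BT}. Such a stack has an \'etale presentation $X_1\rightrightarrows X$ with $X_1\to X\times X$ proper, and its coarse space $Q$ is compact. By properness, on a suitable small neighbourhood $Z$ of a point of $X$ the groupoid is the action groupoid of the finite stabilizer $G$, and $Z/G$ is open in $Q$. Cartan's linearization lemma embeds $Z$ in a $G$-module and provides a chart.

2) \emph{Analytifications of algebraic stacks} of finite type over $\C$, with affine diagonal and with a proper good moduli space in the sense of \cite{Al}. By \cite[Theorem 4.12]{AHR}, over an \'etale neighbourhood $\operatorname{Spec}A^G$ of a point $x$ of the moduli space, the stack is $[\operatorname{Spec}A/G]$. Here $G$ is the reductive stabilizer of the closed point above $x$, which is therefore a fixed point of $\operatorname{Spec}A$. An equivariant closed embedding of $\operatorname{Spec}A$ in a $G$-module, sending this point to $0$, provides a chart. This class includes $[X^{ss}/G]$ for every projective variety $X$ with an ample linearized action of a reductive group.
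\end{remark}

From now on $q:\Y\to Q$ is a good moduli space. Compactness of $Q$ is assumed only where stated.

\section{Hyperbolicity}

We recall the definitions of \cite[Sections 3 and 4]{BT} in the form they take for stacks, and introduce their versions relative to $q$. Let $\pi_0(\Y)(U)$ be the set of isomorphism classes in $\Y(U)$. For a point $y$, let $\pi_1(\Y,y)(U)$ be the automorphism group of the constant object $U\to\pt\to\Y$. It is the group of holomorphic maps $U\to\Aut(y)$.

\subsection{Brody hyperbolicity}
A presheaf $\pcal$ is \emph{Brody hyperbolic} if the pullback $\pcal(U)\to\pcal(\C\times U)$ is bijective for every $U$.

\begin{defin}
The stack $\Y$ is \emph{Brody hyperbolic} if $\pi_0(\Y)$ and all the presheaves $\pi_1(\Y,y)$ are. It is \emph{$q$-Brody hyperbolic} if $q\circ F$ is constant for every $F:\C\to\Y$.
\end{defin}

\subsection{Kobayashi hyperbolicity}
A \emph{chain} from $r$ to $s$ in $\pcal(U)$ consists of sections $F_1,\dots,F_k\in\pcal(\D\times U)$ and points $a_i,b_i\in\D$ such that
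$$
F_1|_{a_1\times U}=r,\qquad F_i|_{b_i\times U}=F_{i+1}|_{a_{i+1}\times U},\qquad F_k|_{b_k\times U}=s.
$$
Its length is $\sum_i\varrho(a_i,b_i)$. The infimum of these lengths is $\dk(r,s)$, which is $+\infty$ if there is no chain. The presheaf is \emph{Kobayashi hyperbolic} if $\dk(r,s)>0$ for all $U$ and all $r\ne s$. For objects of $\Y(U)$, $\dk$ is computed in $\pi_0(\Y)$.

\begin{defin}
The stack $\Y$ is \emph{Kobayashi hyperbolic} if $\pi_0(\Y)$ and all the presheaves $\pi_1(\Y,y)$ are. It is \emph{$q$-Kobayashi hyperbolic} if $\dk(\alpha,\beta)>0$ for all $U$ and all $\alpha,\beta\in\Y(U)$ with $q\alpha\neq q\beta$.
\end{defin}

\section{Lifting from the good moduli space}\label{sec:lift}

\subsection{Polystable lifts}
A point $y$ is \emph{polystable} if $\dim\Aut(y)$ is maximal among the points over $q(y)$. In a chart, this means that $y$ corresponds to a closed orbit. So there is exactly one polystable point over each $x\in Q$, up to isomorphism. A lift is polystable if all its values are.

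For a linear algebraic group $G$, let $\tau(G)\in\N\times\N$ be the pair formed by its dimension and its number of connected components. Order $\N\times\N$ lexicographically; this is a well-ordering. For a closed subgroup $G'\subset G$ we have $\tau(G')\le\tau(G)$, with equality only if $G'=G$. For $x\in Q$ put $\tau(x)=\tau(\Aut(y))$, where $y$ is the polystable point over $x$.

\begin{lemma}\label{strata}
\begin{itemize}
\item[1)] For every $t$, the set $Q_t=\{x:\tau(x)\ge t\}$ is a closed analytic subset of $Q$.
\item[2)] Let $B\subset\C$ be a domain and $f:B\to Q$ a holomorphic map with $\tau\circ f$ constant. Then $f$ has polystable lifts locally. If $B$ is simply connected, any two polystable lifts over $B$ are isomorphic.
\end{itemize}
\end{lemma}

\begin{proof}
By (I3), the locus $\{\tau\ge t\}$ in $\pi(V)$ is a finite union of Zariski closures of strata. In a chart, $Q_t\cap W$ is its intersection with $W$. This proves 1).

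For 2), take a chart centred at $f(z_0)$. For $z$ in a neighbourhood $B'$ of $z_0$, the stabilizer $G'\subset G$ of the closed orbit over $f(z)$ satisfies $\tau(G')=\tau(G)$. So this orbit is a fixed point. The equivariant projection $V\to V^G$ is an invariant polynomial map, hence equals $\sigma\circ\pi$ for a polynomial map $\sigma:\C^m\to V^G$. The fixed point over $f(z)$ is therefore $\sigma(f(z))$.

It follows that $\sigma\circ f:B'\to Z$ is a polystable lift, and that every polystable lift is locally isomorphic to it. Its sheaf of automorphisms is represented by $B'\times G$. Hence the sheaf of isomorphisms between two polystable lifts over $B$ is represented by a holomorphic fibre bundle with fibre $G$. If $B$ is simply connected, this bundle has a section by (O).
\end{proof}

\subsection{Normalization of discs}
In this subsection $G$, $K$, $V$, $\pi$ and $\mu$ are as in Subsection \ref{git}.

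\begin{lemma}\label{gauge}
Let $F:\partial\D\to V$ be continuous and let $\varepsilon>0$. There is a continuous map $g:\overline\D\to G$, holomorphic in $\D$, such that
\begin{equation}\label{almost}
|g(\zeta)F(\zeta)|<\mu\bigl(\pi(F(\zeta))\bigr)+\varepsilon\qquad(\zeta\in\partial\D).
\end{equation}
\end{lemma}

\begin{proof}
Embed $G$ in $\GL_N(\C)$ with $K\subset\mathrm U(N)$. The polar decomposition $G=K\exp(i\mathfrak k)$ shows that $G$ is stable under $h\mapsto h^*$ and that $G\cap\mathrm U(N)=K$. It also shows that every $h\in G$ lies in $Ke^{A(h)}$, where $A(h)=\frac12\log(h^*h)\in i\mathfrak k$.

We first find a smooth loop in $G$ satisfying \eqref{almost}. By Lemma \ref{mu}, near each point of $\partial\D$ some constant element of $G$ satisfies it. So we can divide $\partial\D$ into consecutive closed arcs $I_1,\dots,I_k$ and choose $h_1,\dots,h_k,h_{k+1}=h_1$ in $G$ such that both $h_j$ and $h_{j+1}$ satisfy \eqref{almost} on $I_j$. Write $h_{j+1}h_j^{-1}=k_je^{B_j}$ with $k_j\in K$ and $B_j\in i\mathfrak k$. Parametrize $I_j$ by $t\in[0,1]$ and put $\gamma_j(t)=e^{tB_j}h_j$.

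The element $B_j$ acts on $V$ as a self-adjoint operator. For each $w\in V$, the function $t\mapsto|\gamma_j(t)w|^2$ is thus a sum of real exponentials with nonnegative coefficients, and so is convex. Its values at the endpoints are $|h_jw|^2$ and $|h_{j+1}w|^2$. Hence $\gamma_j$ satisfies \eqref{almost} on $I_j$. Since $\gamma_j(1)\in K\gamma_{j+1}(0)$, the maps $A\circ\gamma_j$ form a continuous loop $a:\partial\D\to i\mathfrak k$, and $e^a$ satisfies \eqref{almost}. The inequality is strict, so it persists for a smooth uniform approximation of $a$. This gives the smooth loop $\gamma:\partial\D\to G$.

By the factorization theorem for smooth matrix loops \cite[Theorem 8.1.1]{PS}, there is a continuous map $g:\overline\D\to\GL_N(\C)$, holomorphic in $\D$, such that $u=g\gamma^{-1}$ is unitary on $\partial\D$. Multiplying $g$ on the left by $u(1)^{-1}$, we may assume $u(1)=1$. We claim that $g$ takes values in $G$.

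Since $G$ is reductive, $\GL_N(\C)/G$ is affine. So $G$ is the stabilizer of a vector $e$ in some rational $\GL_N(\C)$-module. Both $\gamma$ and $(\gamma^*)^{-1}$ fix $e$, and therefore on $\partial\D$
$$
ge=ue=u(\gamma^*)^{-1}e=(g^*)^{-1}e.
$$
The map $ge$ is holomorphic and $(g^*)^{-1}e$ is antiholomorphic. They are harmonic with the same boundary values, so they coincide and are constant. The constant is $u(1)e=e$, which proves the claim. Now $u$ takes values in $G\cap\mathrm U(N)=K$, so $|gF|=|\gamma F|$ on $\partial\D$.
\end{proof}

\begin{prop}\label{montel}
Let $F_n$ be holomorphic maps from a neighbourhood of $\overline\D$ to $V$, and suppose that $\pi\circ F_n$ converges uniformly on $\overline\D$ to $f$. There are holomorphic maps $g_n:\D\to G$ such that a subsequence of $g_nF_n$ converges locally uniformly to a holomorphic map $F:\D\to V$ with the following properties:
\begin{itemize}
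\item[1)] $\pi\circ F=f$ on $\D$;
\item[2)] $F(\D)\subset T$ for every Zariski closed set $T\subset V$ that contains the closed orbits over all points of $f(\partial\D)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $g_n$ be given by Lemma \ref{gauge} for $F_n$ and $\varepsilon=1/n$. The function $|g_nF_n|$ is subharmonic in $\D$ and continuous on $\overline\D$. Writing $P$ for the Poisson integral of boundary values, we get
$$
|g_nF_n|\le P[\mu\circ\pi\circ F_n]+1/n\qquad\text{on }\D.
$$
As $\mu$ is continuous, the right side converges uniformly to $P[\mu\circ f]$. By Montel's theorem a subsequence of $g_nF_n$ converges to a holomorphic map $F$. It satisfies 1) and $|F|\le P[\mu\circ f]$. In particular $F$ is bounded.

Let $v$ be a cluster value of $F$ at $\zeta\in\partial\D$. Then $\pi(v)=f(\zeta)$ and $|v|\le\mu(f(\zeta))$. By Lemma \ref{mu} the orbit of $v$ is closed, so $v\in T$. If a polynomial $p$ vanishes on $T$, the holomorphic function $p\circ F$ thus tends to $0$ at every point of $\partial\D$. By the maximum principle it vanishes identically. This proves 2).
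\end{proof}

\subsection{The lifting theorem}

\begin{theorem}\label{lifting}
Let $0<R\le\infty$ and let $f:\D_R\to Q$ be holomorphic. Suppose that every point of $\D_R$ has a neighbourhood on which $f$ is a locally uniform limit of liftable maps. Then $f$ is liftable. The lift can be chosen polystable outside a closed discrete set.
\end{theorem}

In particular, liftability of maps $\D_R\to Q$ is a local property, and it is preserved by limits.

\begin{proof}
Let $t_0=(e_0,k_0)$ be the least value of $\tau\circ f$, and let $S=\{z:\tau(f(z))>t_0\}$. By Lemma \ref{strata}, $S$ is a proper closed analytic subset of $\D_R$, hence discrete. Call a lift of $f$ over an open set \emph{normal} if it is polystable outside $S$.

\smallskip\noindent\emph{Step 1: normal lifts exist locally.}
Fix $z_0$ and a chart centred at $f(z_0)$. Choose discs $\Delta\Subset\Delta'$ about $z_0$ such that $f(\overline{\Delta'})\subset W$ and such that $f$ is the uniform limit near $\overline{\Delta'}$ of liftable maps $f_n$. For large $n$ we have $f_n(\Delta')\subset W$. By (O), $f_n=\pi\circ F_n$ for a holomorphic map $F_n:\Delta'\to Z$. Proposition \ref{montel}, applied on $\overline\Delta$, gives $F:\Delta\to V$ with $\pi\circ F=f$. This map takes values in $\pi^{-1}(\Omega)$ and is a limit of maps to $Z$. As $Z$ is closed in $\pi^{-1}(\Omega)$, it takes values in $Z$.

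Put $d=\dim G-e_0$. For $z\in\overline\Delta$, the closed orbit over $f(z)$ has dimension at most $d$, and exactly $d$ if $z\notin S$. The set $T=\{v:\dim Gv\le d\}$ is Zariski closed, so $F(\Delta)\subset T$ by Proposition \ref{montel}. By (I1), for $z\notin S$ the only orbit over $f(z)$ of dimension at most $d$ is the closed one. Thus $F$ is a normal lift.

\smallskip\noindent\emph{Step 2: a subdivision of $\D_R$.}
Choose radii $r_0<r_1<\cdots$ tending to $R$, and cut each annulus $r_{j-1}\le|z|\le r_j$ into at least three sectors by radial segments. We call these closed sectors and the disc $|z|\le r_0$ \emph{cells}. By Step 1 and the Lebesgue number lemma, applied on successive compact annuli, we can make the cells so small that each has a neighbourhood carrying a normal lift. Since $S$ is closed and discrete, we can also arrange that no circle and no segment meets $S$.

List the cells as $E_0,E_1,\dots$, beginning with the central disc and going round each annulus in turn. Put $L_n=E_0\cup\dots\cup E_n$. Then $L_n\cap E_{n+1}$ consists of the inner side of $E_{n+1}$ together with none, one or both of its radial sides. It is a simple arc disjoint from $S$.

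\smallskip\noindent\emph{Step 3: gluing.}
Suppose that $F$ is a normal lift on an open set $N\supset L_n$. Let $F'$ be a normal lift on an open set $N'\supset E_{n+1}$. The arc $L_n\cap E_{n+1}$ has a simply connected open neighbourhood $B\subset(N\cap N')\ssm S$. By Lemma \ref{strata}, $F|_B\cong F'|_B$.

The compact sets $L_n\ssm B$ and $E_{n+1}\ssm B$ are disjoint, so they have disjoint open neighbourhoods $O\subset N$ and $O'\subset N'$. The open sets $O\cup B$ and $O'\cup B$ meet exactly in $B$. Since there are only two of them, no cocycle condition arises, and $F$ and $F'$ glue. We obtain a normal lift on a neighbourhood of $L_{n+1}$ which is isomorphic to $F$ near $L_n$.

By induction we have normal lifts on the interiors of the $L_n$, each with an isomorphism to the restriction of the next. Compositions of these isomorphisms form a descent datum on an increasing open covering of $\D_R$. It defines the required lift.
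\end{proof}

\section{Metric structures}

\subsection{The pseudodistance on $Q$}

\begin{lemma}\label{descent}
There is a continuous pseudodistance $\mathrm d_Q$ on $Q$ such that $\dk(y,y')=\mathrm d_Q(q(y),q(y'))$ for all points $y,y'$ of $\Y$.
\end{lemma}

\begin{proof}
Work in a chart centred at $x$. The morphism $Z\to\Y$ does not increase Kobayashi pseudodistances. For $v\in Z\cap\pi^{-1}(0)$, (I1) gives $\lambda$ such that $t\mapsto\lambda(t)v$ extends to a holomorphic map $\C\to Z$ passing through $v$ and $0$. Thus any two points of $\Y$ over $x$ are at pseudodistance zero, and $\dk$ descends to $Q$.

Let $x_n\to x$ in $W$. Choose $v_n$ over $x_n$ with $|v_n|=\mu(x_n)$. By Lemma \ref{mu}, $v_n$ has closed orbit, so $v_n\in Z$, and $v_n\to0$. The Kobayashi pseudodistance $\mathrm d_Z$ of the complex space $Z$ is continuous \cite[Section 3.1]{Ko}. Hence $\mathrm d_Q(x_n,x)\le\mathrm d_Z(v_n,0)\to0$. Continuity follows from the triangle inequality.
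\end{proof}

\subsection{The constant $c(\Y)$}
Fix a Hermitian metric on $Q$, obtained from local embeddings and a partition of unity. Its length distance $\delta$ induces the topology of $Q$. In analogy with \cite[Section 6.2]{BT}, put
$$
c(\Y)=\sup\bigl\{|(q\circ F)'(0)|\ :\ F:\D\to\Y\bigr\}\in[0,+\infty].
$$
Consider a chain from $\alpha$ to $\beta$ in $\pi_0(\Y)(U)$ and a point $u\in U$. The images under $q\circ F_i(\cdot,u)$ of the geodesic segments $[a_i,b_i]$ form a path in $Q$ from $q\alpha(u)$ to $q\beta(u)$. We call it the \emph{trace} of the chain at $u$.

\begin{lemma}\label{estimate}
Suppose $c(\Y)<+\infty$. Every trace of a chain of length $\ell$ has length at most $c(\Y)\,\ell$. Hence, whenever $\dk(\alpha,\beta)$ is finite,
\begin{equation}\label{fund}
\sup_{u\in U}\delta\bigl(q\alpha(u),q\beta(u)\bigr)\le c(\Y)\,\dk(\alpha,\beta).
\end{equation}
\end{lemma}

\begin{proof}
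Composing with automorphisms of $\D$ gives $|(q\circ F)'(z)|\le c(\Y)/(1-|z|^2)$ for every $F:\D\to\Y$. Integrate along the segments $[a_i,b_i]$.
\end{proof}

\section{From Kobayashi to Brody hyperbolicity}

This direction needs no compactness. The argument is that of \cite[Theorem 7.1]{BT}.

\begin{prop}\label{easy}
If $\Y$ is Kobayashi hyperbolic, it is Brody hyperbolic. If $\mathrm d_Q$ is a distance, and in particular if $\Y$ is $q$-Kobayashi hyperbolic, then $\Y$ is $q$-Brody hyperbolic.
\end{prop}

\begin{proof}
Let $\pcal$ be a presheaf and $s\in\pcal(\C\times U)$. Restricting $s$ to larger and larger discs shows that $\dk(s|_{a\times U},s|_{b\times U})=0$ for all $a,b\in\C$. With $\pcal=\pi_0(\Y)$ and $U=\pt$, this gives the second assertion.

Now pull $s$ back along $(t,z,u)\mapsto(tz,u)$ and apply the same remark to the variable $t$, over the base $\C\times U$. We find that $s$ is at pseudodistance zero from the pullback of $s|_{0\times U}$. If $\pcal$ is Kobayashi hyperbolic, $\pcal(U)\to\pcal(\C\times U)$ is therefore surjective. It is injective because $\C\times U\to U$ has a section.
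\end{proof}

\section{From compactness and Brody hyperbolicity to Kobayashi hyperbolicity}

\subsection{Reductive stabilizers}

\begin{lemma}\label{brody}
Let $F_n:\D\to\Y$ be morphisms such that the maps $f_n=q\circ F_n$ take values in a fixed compact set and $|f_n'(0)|\to+\infty$. After passing to a subsequence, there are affine maps $\phi_n$ of $\C$ and a morphism $F:\C\to\Y$ such that $f_n\circ\phi_n\to q\circ F$ locally uniformly and $q\circ F$ is not constant.
\end{lemma}

\begin{proof}
We use the reparametrization of Brody and Zalcman \cite{Br,Za}. Let $M_n$ be the maximum of $(\frac12-|z|)|f_n'(z)|$ on $|z|\le\frac12$, attained at $z_n$. Then $M_n\to+\infty$. Put $\phi_n(z)=z_n+z/|f_n'(z_n)|$. For $|z|\le M_n/2$ we have $\frac12-|\phi_n(z)|\ge\frac12(\frac12-|z_n|)$, so $|(f_n\circ\phi_n)'(z)|\le2$. Moreover $|(f_n\circ\phi_n)'(0)|=1$. By Ascoli's theorem a subsequence converges to a holomorphic map $f:\C\to Q$ with $|f'(0)|=1$. The maps $f_n\circ\phi_n$ are liftable, so $f$ is liftable by Theorem \ref{lifting}.
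\end{proof}

\begin{theorem}\label{main}
Let $\Y$ be an analytic stack with a compact good moduli space $q:\Y\to Q$. The following conditions are equivalent:
\begin{itemize}
\item[i)] $\Y$ is $q$-Brody hyperbolic;
\item[ii)] $c(\Y)<+\infty$;
\item[iii)] $\Y$ is $q$-Kobayashi hyperbolic;
\item[iv)] $\mathrm d_Q$ is a distance and induces the topology of $Q$;
\item[v)] the set of liftable maps $\D\to Q$ is compact in the compact-open topology.
\end{itemize}
When they hold, the estimate \eqref{fund} is valid over every complex space $U$.
\end{theorem}

\begin{proof}
Lemma \ref{brody} shows that i) implies ii). Assume ii). Lemma \ref{estimate} gives \eqref{fund}, and hence iii). For $U=\pt$, \eqref{fund} shows that $\mathrm d_Q$ is a distance whose topology is at least as fine as that of $Q$. Since $\mathrm d_Q$ is continuous by Lemma \ref{descent}, we get iv). The liftable discs are equicontinuous by \eqref{fund} and form a closed set by Theorem \ref{lifting}. So Ascoli's theorem gives v).

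Each of iii) and iv) implies i) by Proposition \ref{easy}. Finally, let $F:\C\to\Y$ satisfy $(q\circ F)'(z_0)\ne0$ at some point $z_0$. The liftable discs $z\mapsto qF(z_0+nz)$ have unbounded derivatives at $0$, so no subsequence converges. Hence v) implies i).
\end{proof}

\subsection{Finite stabilizers}

\begin{theorem}\label{strict}
Let $\Y$ be an analytic stack with a compact good moduli space. The following conditions are equivalent:
\begin{itemize}
\item[i)] $\Y$ is Kobayashi hyperbolic;
\item[ii)] $\Y$ is Brody hyperbolic;
\item[iii)] $\Y$ is $q$-Brody hyperbolic and all its stabilizers are finite.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition \ref{easy} shows that i) implies ii). Assume ii). Every morphism $\C\to\Y$ is isomorphic to a constant one, so $\Y$ is $q$-Brody hyperbolic. Every holomorphic map $\C\to\Aut(y)$ is constant, so the algebraic group $\Aut(y)$ has no nontrivial one-parameter subgroup and is finite. This is iii).

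Assume iii). The sections of $\pi_1(\Y,y)$ are locally constant, so no chain joins two distinct ones. It remains to prove that $\alpha\cong\beta$ whenever $\alpha,\beta\in\Y(U)$ and $\dk(\alpha,\beta)=0$. By Theorem \ref{main}, $c(\Y)<+\infty$ and $q\alpha=q\beta=:f$. Choose chains $\mathsf C_n$ from $\alpha$ to $\beta$ whose lengths tend to $0$. In each of them fix objects representing the discs, and isomorphisms at the junctions and at the two ends. By Lemma \ref{estimate}, the lengths of the traces of $\mathsf C_n$ tend to $0$ uniformly on $U$.

Call \emph{finite presentation} over an open set $W\subset Q$ an equivalence $q^{-1}(W)\simeq[Z/G]$ with $G$ finite and $Z\to W$ a finite map. Every chart is one. Given a finite presentation, let $U'\subset U$ be open with $f(U')\Subset W$. Over $U'$, the objects $\alpha$ and $\beta$ are principal $G$-coverings $P_\alpha$ and $P_\beta$ with equivariant maps $a:P_\alpha\to Z$ and $b:P_\beta\to Z$.

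For large $n$, the traces of $\mathsf C_n$ at all points of $U'$ lie in $W$. The discs of $\mathsf C_n$ then pull the covering $Z\to[Z/G]$ back to coverings of the sets $[a_i,b_i]\times U'$. Transport along the segments defines an isomorphism of $G$-coverings
$$
\theta_n:P_\alpha\to P_\beta.
$$
For $p\in P_\alpha$ over $u$, the points $a(p)$ and $b(\theta_n(p))$ are joined by a path in $Z$ lying over the trace of $\mathsf C_n$ at $u$. Choose arbitrarily small disjoint neighbourhoods of the finitely many points of $Z$ over $f(u)$. As $Z\to W$ is proper, for large $n$ the path lies in their union, and so in the one containing $a(p)$. Therefore $b(\theta_n(p))\to a(p)$. We conclude:
\begin{itemize}
\item[$(\star)$] if $\theta_n=\theta$ for all large $n$, then $b\circ\theta=a$, so $\theta$ is an isomorphism $\alpha|_{U'}\to\beta|_{U'}$.
\end{itemize}

Cover $U$ by countably many connected open sets $U_i$ with $f(U_i)\Subset W_i$, where $W_i$ carries a finite presentation $[Z_i/G_i]$. There are at most $|G_i|$ isomorphisms between two principal $G_i$-coverings of $U_i$. After passing to a diagonal subsequence, the transport $\theta_{i,n}$ over $U_i$ is thus eventually equal to some $\theta_i$, for every $i$. By $(\star)$, $\theta_i$ is an isomorphism $\alpha|_{U_i}\to\beta|_{U_i}$.

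The space $Z_i\times_\Y Z_j$, with the group $G_i\times G_j$, is a finite presentation over $W_i\cap W_j$. Its transport over $U_i\cap U_j$ is $(\theta_{i,n},\theta_{j,n})$, which is eventually constant. By $(\star)$ it defines an isomorphism $\alpha\to\beta$ over $U_i\cap U_j$. Read in the presentations $[Z_i/G_i]$ and $[Z_j/G_j]$, this one isomorphism is $\theta_i$ and $\theta_j$ respectively. So the $\theta_i$ agree on overlaps and glue to an isomorphism $\alpha\cong\beta$.
\end{proof}

If $\pi_0(\Y)$ is Brody hyperbolic, then $\Y$ is $q$-Brody hyperbolic. By Remark \ref{examples}, Theorems \ref{main} and \ref{strict} therefore contain the conclusion of \cite[Theorem 8.1]{BT} that, for a compact Deligne--Mumford stack, this hypothesis implies Kobayashi hyperbolicity.

\begin{remark}
The existence of a good moduli space cannot be replaced by quasi-compactness. A compact curve of genus two with one point doubled is a quasi-compact Brody hyperbolic analytic stack. The two copies of the point are at pseudodistance zero.
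\end{remark}

\section{Examples and applications}\label{sec:appl}

\subsection{Orbifold pairs}
Let $Q$ be a compact complex space, $D$ an effective Cartier divisor, and $a_1,\dots,a_r$ positive integers. The monomial $x^a=x_1^{a_1}\cdots x_r^{a_r}$ defines a morphism $[\C^r/(\C^*)^r]\to[\C/\C^*]$. Let $\Y\to Q$ be its pullback along the morphism $Q\to[\C/\C^*]$ given by $D$. This is the construction of Campana stacks in \cite{BJ}.

Outside $D$ the morphism $\Y\to Q$ is an isomorphism. Near a point of $D$ with local equation $s$, we have $\Y=[Z/G]$ with
$$
Z=\{(w,x):s(w)=x^a\},\qquad G=\{t\in(\C^*)^r:t^a=1\}.
$$
Since $\C[x]^G=\C[x^a]$, this is a chart. A map $f:\D_R\to Q$ lifts locally if and only if either $s\circ f\equiv0$, or the order of each zero of $s\circ f$ lies in the semigroup generated by the $a_i$. By Theorem \ref{lifting} it then lifts globally. For several divisors one takes the fibre product over $Q$.

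The choice $r=1$, $a_1=m$ imposes multiplicities divisible by $m$. The choice $a=(m,m+1,\dots,2m-1)$ imposes multiplicities at least $m$. These are the classical and the non-classical orbifold discs of \cite{CW}, except that discs inside the boundary are excluded there. So the orbifold pseudodistance dominates $\mathrm d_Q$. If it is not a distance, Theorem \ref{main} gives a nonconstant entire curve which, for each divisor, lies in it or meets it with the prescribed multiplicities. This recovers the Brody theorem of \cite{CW} for boundaries with Cartier components.

For instance, take five points of $Q=\mathbb P^1$, each with $a=(2,3)$. By Nevanlinna's ramification theorem, a nonconstant meromorphic function on $\C$ has at most four totally ramified values. Hence $\Y$ satisfies the conditions of Theorem \ref{main}. It has stabilizers $\C^*$ and its moduli space is not hyperbolic.

\subsection{Families and complements}
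The next statements extend to stacks the theorems of Brody \cite{Br} and Green \cite{Gr}.

\begin{cor}
Let $q:\Y\to Q$ be a good moduli space.
\begin{itemize}
\item[1)] Let $p:Q\to T$ be a proper holomorphic map. The set of $t\in T$ such that the fibre $\Y_t=q^{-1}(p^{-1}(t))$ is $q$-Kobayashi hyperbolic is open.
\item[2)] Let $Q$ be compact and let $D_1,\dots,D_k$ be effective Cartier divisors. Suppose that $q\circ F$ is constant for every $F:\C\to\Y$ such that, for each $j$, the image of $q\circ F$ is contained in $D_j$ or disjoint from it. Then $q^{-1}(Q\ssm\bigcup_jD_j)$ is $q$-Kobayashi hyperbolic.
\end{itemize}
\end{cor}

\begin{proof}
1) Restricting the charts shows that $\Y_t\to p^{-1}(t)$ is a compact good moduli space. Let $t_n\to t$, with $\Y_{t_n}$ not $q$-Kobayashi hyperbolic. By Theorem \ref{main} there are $F_n:\C\to\Y_{t_n}$ with $q\circ F_n$ nonconstant. After an affine change of variable, $|(q\circ F_n)'(0)|=n$. As $p$ is proper, Lemma \ref{brody} applies. It gives $F:\C\to\Y_t$ with $q\circ F$ nonconstant, so $\Y_t$ is not $q$-Kobayashi hyperbolic.

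2) Compute the constant $c$ of the open substack with the metric of $Q$. If it were infinite, Lemma \ref{brody} would give $F:\C\to\Y$ such that $q\circ F$ is a nonconstant limit of maps avoiding every $D_j$. By Hurwitz's theorem, this contradicts the hypothesis. So $c$ is finite, and Lemma \ref{estimate} applies.
\end{proof}

\subsection{Automorphisms}

\begin{theorem}\label{auto}
Let $\Y$ be a $q$-Brody hyperbolic analytic stack with a compact good moduli space $Q$.
\begin{itemize}
\item[1)] The group $\Gamma$ of biholomorphisms of $Q$ induced by autoequivalences of $\Y$ is finite.
\item[2)] If the stabilizers are finite, then $\Y$ has finitely many autoequivalences up to isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
1) We adapt the classical argument for hyperbolic spaces \cite[Theorem 5.4.4]{Ko}. With the compact-open topology, $\Aut(Q)$ is a complex Lie group acting holomorphically on $Q$ \cite[Chapter 2]{Ak}. By Lemma \ref{strata}, the automorphisms that preserve all the sets $Q_t$ form a closed complex Lie subgroup $\Gamma'$. An autoequivalence preserves polystable points and their stabilizers, so $\Gamma\subset\Gamma'$.

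If $\dim\Gamma'>0$, a one-parameter subgroup has a nonconstant orbit $f:\C\to Q$, and $\tau\circ f$ is constant. By Lemma \ref{strata}, $f$ lifts locally. By Theorem \ref{lifting} it lifts globally, contrary to the hypothesis. Hence $\Gamma'$ is discrete.

The elements of $\Gamma$ are isometries of $\mathrm d_Q$, which induces the topology of $Q$ by Theorem \ref{main}. By Ascoli's theorem, every sequence in $\Gamma$ has a subsequence that converges uniformly, together with its inverses. The limit is a biholomorphism and lies in $\Gamma'$. As $\Gamma'$ is discrete, the subsequence is eventually constant. So $\Gamma$ is finite.

2) Now $Q$ is locally $Z/G$ with $G$ finite, so every autoequivalence induces a biholomorphism of $Q$. By 1), it suffices to show that there are finitely many isomorphism classes of morphisms $\Phi:\Y\to\Y$ with $q\circ\Phi=q$.

Shrink each chart by intersecting $Z$ with a small ball about $0$. By the local conic structure of analytic sets, we may assume that $Z$ is contractible and has finitely many irreducible components. Every covering of $Z$ is then trivial. So the restriction of $\Phi$ to $[Z/G]$ is given by a homomorphism $\rho:G\to G$ and a $\rho$-equivariant holomorphic map $\varphi:Z\to Z$ with $\pi\circ\varphi=\pi$. An irreducible component of $Z$ is covered by the finitely many analytic sets $\{\varphi(z)=gz\}$, so $\varphi$ coincides on it with an element of $G$. There are thus finitely many pairs $(\rho,\varphi)$.

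Cover $Q$ by finitely many such charts $W_i$, and choose open sets $W_i'\Subset W_i$ that still cover $Q$. Up to isomorphism, $\Phi$ is determined by one of the finitely many local models $\Phi_i$ over each $W_i$, and by the transition isomorphisms $\Phi_i\to\Phi_j$ over the sets $W_i'\cap W_j'$. Each transition is the restriction of an isomorphism over $W_i\cap W_j$. The latter is determined by an isomorphism between two fixed principal $G_i$-coverings of $Z_i\cap\pi^{-1}(W_i\cap W_j)$. On each connected component of this space there are at most $|G_i|$ such isomorphisms. Only finitely many components meet the compact set lying over $\overline{W_i'\cap W_j'}$. So there are finitely many possible transitions, and finitely many $\Phi$.
\end{proof}

\end{document}
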